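\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[sort]{natbib}
\usepackage{hyperref}

\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\dn}{\underline{d}}
\newcommand{\df}{\overline{d}}
\newcommand{\full}{\mathrm{FULL}}
\newcommand{\tas}{\mathrm{TAS}}
\newcommand{\dis}{\mathrm{DIST}}

\begin{document}

\title{\bf The Optimal Transferable Core via Opening Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to open at most $k$ centers for $n$ agents in a metric space so that no large coalition has a much better option. An outcome is in the transferable $(\gamma,\beta)$-core if no coalition of at least $\gamma n/k$ agents can lower its total distance by a factor greater than $\beta$ by moving to a single center. The guarantees stated in earlier work exceed $3$ for every $\gamma$, while the best known lower bound is $\frac{\gamma+1}{\gamma-1}$. We close this gap. Every instance has an outcome that is in the $\big(\gamma,\frac{\gamma+1}{\gamma-1}\big)$-core for all $\gamma>1$ at once, and two greedy passes find one. Our mechanisms minimize the total distance to the agents, subject to opening costs derived from distance thresholds. For $\gamma=1$, we determine the optimal factor up to an additive $2$ for every $k$. The mechanisms also work when only threshold approval sets and the distances between alternatives are known. There they achieve $1+\sqrt2+O(1/\gamma)$, and we show that the constant $1+\sqrt2$ cannot be improved.
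\end{abstract}

\section{Introduction}

Placing public facilities, choosing representatives and summarizing a data set can all be modeled as opening $k$ centers for $n$ agents in a metric space. The classical objectives for this task may leave a sizable group of agents far from every center. \emph{Proportionally fair clustering} \citep{chen2019} addresses this by granting any $n/k$ agents a claim to a center of their own. In the original definition, a group can press its claim only if each of its members would gain from the new center.

A group whose members can compensate each other has a stronger position, since it objects whenever its \emph{total} distance would drop. The resulting notion was introduced by \citet{li2021} and is known as the \emph{transferable core} \citep{kellerhals2024}. It asks that, for every large coalition, the outcome approximate the best single center for the social cost of that coalition. The exact requirement cannot be met in general, so it is relaxed in two ways. In the $(\gamma,\beta)$-core, only coalitions of size at least $\gamma n/k$ may object, and only to a loss by a factor greater than $\beta$.

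The tradeoff between $\gamma$ and $\beta$ has remained open for general metric spaces. \citet{li2021} achieved $\beta=\max\{4,\,3+\frac{2}{\gamma-1}\}$. \citet{kellerhals2024} achieved $\beta=\frac{(2+\sqrt2)\gamma+1}{\gamma-1}$, and proved that no factor below $\frac{\gamma+1}{\gamma-1}$ is possible for all $k$. The upper and lower bounds differ for every $\gamma$, and do not even have the same limit as $\gamma$ grows. This leaves the following question.

\begin{quote}
\emph{For a given $\gamma$, what is the smallest $\beta$ for which the $(\gamma,\beta)$-core is never empty, and can it be reached efficiently?}
\end{quote}

\subsection{Our Contribution}

We answer both parts of the question. The optimal factor is $\frac{\gamma+1}{\gamma-1}$ for every $\gamma>1$. It is attained in polynomial time, by an outcome that does not depend on $\gamma$. More precisely, with $q=n/(k+1)$, we compute a set $W$ of at most $k$ centers such that
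\[
\sum_{i\in S} d(i,W)\;\le\;\frac{|S|+q}{|S|-q}\cdot\sum_{i\in S} d(i,c)
\]
for every coalition $S$ of more than $q$ agents and every alternative $c$. For coalitions of size $n/k$, this gives a factor of $2k+1$, against a lower bound of $2k-1$.

Our first mechanism resembles the \textsc{Minisum-TAS-Distance} mechanism of \citet{anshelevich2024} for single-winner metric voting. Theirs represents each agent by a threshold approval set and elects an alternative with the least total distance to these sets. Its analysis, which we use in Section~\ref{sec:tas}, separates the agents who approve an alternative from those who do not, and the latter are known to be far from it. We use a similar objective, allow several winners, and give every \emph{alternative} a threshold: the radius at which it collects a quota of approval. This threshold determines the cost of opening the alternative. It is small enough to be charged to the distances of any large coalition. It is also large enough that every center worth opening serves a quota of agents, which limits the number of centers to $k$.

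We prove our main technical statements for agents represented by arbitrary sets. As a result, the same mechanisms apply when the locations of the agents are unknown, and only their threshold approval sets and the distances between alternatives are given. We bound the optimal factor in this model up to an additive $O(1/\gamma)$. Table~\ref{tab:overview} lists the bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llcc}
\toprule
Information & Coalition size & Previous upper bound & Optimal factor \\
\midrule
$\full$ & $\gamma n/k$, $\gamma>1$ & $\min\Big\{\max\big\{4,\frac{3\gamma-1}{\gamma-1}\big\},\frac{(2+\sqrt2)\gamma+1}{\gamma-1}\Big\}$ & $\frac{\gamma+1}{\gamma-1}$ \\
$\full$ & $n/k$ & $2\lceil n/k\rceil+1$ & $[2k-1,\,2k+1]$ \\
$\dis\cap\tas$ & $\gamma n/k$, $\gamma>1$ & --- & $\Big[1+\sqrt2,\,1+\sqrt2+\frac{4+2\sqrt2}{\gamma-1}\Big]$ \\
\bottomrule
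\end{tabular}
\caption{Bounds for general metric spaces. The second row is the worst case over $n$ for a fixed $k$, and the other rows are the worst case over $n$ and $k$. The lower bound in the first row is due to \citet{kellerhals2024}.}
\label{tab:overview}
\end{table}

\subsection{Related Work and Discussion}

The closest works are those of \citet{li2021} and \citet{kellerhals2024}. The former also treat lines and trees, and prove the bound $2\lceil n/k\rceil+1$ for $\gamma=1$. The latter show that an outcome that is $\rho$-proportionally fair, in the sense that no $n/k$ agents can \emph{all} improve by a factor greater than $\rho$, is in the $\big(\gamma,\frac{(\rho+1)\gamma+1}{\gamma-1}\big)$-core. \citet{kalayci2024} obtain a factor of $O\big(\frac{\gamma}{\gamma-1}\big)$ from rankings alone.

The best $\rho$ that can always be achieved lies between $2.1508$ \citep{cookson2026a} and $1+\sqrt2$ \citep{chen2019}. It is at most $2$ in Euclidean space with unrestricted centers \citep{micha2020}, and equals $2$ for general metrics in which every agent location is an allowed center \citep{cookson2026b}. We do not improve these bounds. They also cannot lead to our result through the implication above, which gives more than $3$ even for $\rho=2$.

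Approximately stable committees offer another route. Suppose that fewer than $Cn/k$ agents strictly prefer any given alternative $c$ to $W$. Each of them gains at most $d(c,W)$, and every other agent is at distance at least $d(c,W)/2$ from $c$. This gives $\beta=\frac{\gamma+C}{\gamma-C}$ for $\gamma>C$, and \citet{jiang2020} show that $C=16$ is achievable. Matching the lower bound in this way would need $C=1$, which is impossible \citep{chen2019}.

We borrow several tools from facility location. Our thresholds are a variant of the radii of \citet{mettu2003}, and the first pass of our second mechanism is their selection rule. Charging a center to the savings of its users is in the spirit of \citet{jain2002}. Optimality under adding and dropping a facility is a standard device in local search \citep{arya2004}. What we add is the choice of opening costs, and the proofs that these costs enforce the bound of $k$ centers with no loss.

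\section{Preliminaries}

An instance consists of a set $N$ of $n$ \emph{agents}, a set $A$ of $m$ \emph{alternatives}, an integer $k\ge1$, and a metric $d$ on $N\cup A$. Distinct elements may be at distance zero. For $X\subseteq A$, let $d(x,X)=\min_{c\in X}d(x,c)$, with $d(x,\varnothing)=\infty$. An \emph{outcome} is a nonempty set $W\subseteq A$ with $|W|\le k$, and its elements are called \emph{centers}.

\paragraph{The transferable core.}
For a coalition $S\subseteq N$, write $\SC_S(W)=\sum_{i\in S}d(i,W)$ and $\SC_S(c)=\sum_{i\in S}d(i,c)$. For $\gamma,\beta\ge1$, an outcome $W$ is in the \emph{$(\gamma,\beta)$-core} if
\[
\SC_S(W)\le\beta\cdot\SC_S(c)\qquad\text{for all } c\in A \text{ and all } S\subseteq N \text{ with } |S|\ge\gamma n/k .
\]
Let $\beta_k(\gamma)$ be the infimum of the values $\beta$ for which every instance with parameter $k$ has such an outcome.

\paragraph{Input information.}
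A mechanism in $\full$ knows $d$. Following \citet{anshelevich2024}, a mechanism in $\dis\cap\tas$ fixes some $\alpha\ge1$ and learns only the distances between alternatives and the \emph{$\alpha$-threshold approval sets}
\[
A_i=\{c\in A: d(i,c)\le\alpha\cdot d(i,o_i)\},
\]
where $o_i$ is an alternative closest to agent $i$.

To treat both classes together, we represent each agent $i$ by a nonempty finite set $R_i$ of points. We take $R_i=\{i\}$ in $\full$, and $R_i=A_i$ in $\dis\cap\tas$. The \emph{near} and \emph{far} distances from $i$ to an alternative $c$ are
\[
\dn(i,c)=\min_{y\in R_i}d(y,c)\qquad\text{and}\qquad\df(i,c)=\max_{y\in R_i}d(y,c),
\]
and $\dn(i,X)=\min_{c\in X}\dn(i,c)$. In $\full$, both distances equal $d(i,c)$. Applying the triangle inequality at a point of $R_i$ closest to $c'$ gives, for all $c,c'\in A$,
\begin{align}
\dn(i,c)&\le\dn(i,c')+d(c,c'),\label{eq:lip}\\
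d(c,c')&\le\df(i,c)+\dn(i,c').\label{eq:sep}
\end{align}

\paragraph{Thresholds and stability.}
Fix a \emph{quota} $q\in[0,n)$. The \emph{threshold} of an alternative $c$ is
\begin{equation}\label{eq:threshold}
t_c=\min_{S\subseteq N:\,|S|>q}\ \frac{\sum_{i\in S}\df(i,c)}{|S|-q}.
\end{equation}
It can be computed by sorting the agents by $\df(i,c)$ and trying all prefixes of size greater than $q$. Say that agent $i$ approves $c$ at radius $\tau>0$ with strength $\max\{0,1-\df(i,c)/\tau\}$. Beyond its threshold, an alternative collects more than a quota of approval.

\begin{lemma}\label{lem:threshold}
If $\tau>t_c$, then $\sum_{i\in N}\max\{0,1-\df(i,c)/\tau\}>q$. In particular, more than $q$ agents have $\df(i,c)<\tau$.
\end{lemma}

\begin{proof}
Let $S$ attain the minimum in \eqref{eq:threshold}. The sum is at least
\[
\sum_{i\in S}\Big(1-\frac{\df(i,c)}{\tau}\Big)=|S|-(|S|-q)\cdot\frac{t_c}{\tau}>q .
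\]
Each term of the original sum is at most $1$, and is positive only if $\df(i,c)<\tau$.
\end{proof}

The \emph{gain} of $c$ over a nonempty set $W\subseteq A$ is
\[
\gain(c,W)=\sum_{i\in N}\max\{0,\ \dn(i,W)-\dn(i,c)\}.
\]
We call $2qt_c$ the \emph{opening cost} of $c$. The set $W$ is \emph{$q$-stable} if $\gain(c,W)\le 2qt_c$ for every $c\in A$. All our upper bounds go through the next lemma.

\begin{lemma}\label{lem:stable}
If $W$ is $q$-stable, then for every $c\in A$ and every $S\subseteq N$ with $|S|>q$,
\[
\sum_{i\in S}\dn(i,W)\le\sum_{i\in S}\dn(i,c)+\frac{2q}{|S|-q}\sum_{i\in S}\df(i,c).
\]
\end{lemma}

\begin{proof}
We have $\sum_{i\in S}\big(\dn(i,W)-\dn(i,c)\big)\le\gain(c,W)\le2qt_c$. Now bound $t_c$ using the set $S$ in \eqref{eq:threshold}.
\end{proof}

\section{Known Distances}

In this section, we determine the optimal tradeoff for mechanisms in $\full$. The main task is to find a stable set with at most $k$ centers. We first obtain one by exact minimization, and then by a greedy procedure. Both constructions are stated for arbitrary sets $R_i$, because we will use them again in Section~\ref{sec:tas}.

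\subsection{Results for General Metric Spaces}

Our first mechanism, \textsc{Priced-Minisum}, minimizes the total distance to the sets $R_i$ plus the opening costs. It places no constraint on the number of centers, and $k$ enters only through the quota. See Mechanism~\ref{mech:minisum}.

\begin{algorithm}[t]
\caption{\textsc{Priced-Minisum}}
\label{mech:minisum}
{\bf Input:} Near and far distances, $k$\;
{\bf Output:} Outcome $W$\;
$q\gets\lfloor n/(k+1)\rfloor$\;
compute $t_c$ for every $c\in A$\;
$W\gets$ a smallest nonempty set minimizing $F(X)=\sum_{i\in N}\dn(i,X)+\sum_{c\in X}2qt_c$\;
\end{algorithm}

\begin{theorem}\label{thm:minisum}
\textsc{Priced-Minisum} returns a $q$-stable set of at most $k$ alternatives, where $q=\lfloor n/(k+1)\rfloor$.
\end{theorem}

\begin{proof}
For $c\in W$, the gain is zero. For $c\notin W$, the optimality of $W$ gives
\[
0\le F(W\cup\{c\})-F(W)=2qt_c-\gain(c,W).
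\]
Hence $W$ is $q$-stable.

To bound the size, we may assume that $|W|\ge2$. For $w\in W$, let
\[
N_w=\{i\in N:\dn(i,w)<\dn(i,W\setminus\{w\})\}.
\]
These sets are pairwise disjoint. We show that $|N_w|>q$ for every $w$. Let $\delta=d(w,W\setminus\{w\})$, and consider two cases.

\medskip\noindent
\textbf{Case 1: $\delta>2t_w$.} By Lemma~\ref{lem:threshold} with $\tau=\delta/2$, more than $q$ agents have $\df(i,w)<\delta/2$. For any such agent and any $w'\in W\setminus\{w\}$, inequality \eqref{eq:sep} gives
\[
\dn(i,w')\ge\delta-\df(i,w)>\delta/2>\dn(i,w).
\]
All these agents are therefore in $N_w$.

\medskip\noindent
\textbf{Case 2: $\delta\le2t_w$.} Removing $w$ changes the near distance only for the agents in $N_w$. By \eqref{eq:lip}, it increases the distance of each of them by at most $\delta$. Since $W$ is a smallest minimizer,
\[
0<F(W\setminus\{w\})-F(W)\le|N_w|\cdot\delta-2qt_w\le2t_w\,(|N_w|-q).
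\]
Thus $|N_w|>q$.

\medskip
As $q$ is an integer, every set $N_w$ has at least $q+1>n/(k+1)$ agents. Consequently, $|W|<k+1$.
\end{proof}

With $R_i=\{i\}$, this yields a guarantee for all coalition sizes at once.

\begin{theorem}\label{thm:upper}
Let $R_i=\{i\}$ for every agent, and let $W$ be a $q$-stable outcome with $q\le n/(k+1)$. Then, for every $c\in A$ and every $S$ with $|S|>q$,
\begin{equation}\label{eq:main}
\SC_S(W)\le\frac{|S|+q}{|S|-q}\cdot\SC_S(c).
\end{equation}
In particular, $W$ is in the $\Big(\gamma,\frac{(k+1)\gamma+k}{(k+1)\gamma-k}\Big)$-core for every $\gamma\ge1$.
\end{theorem}

\begin{proof}
Here $\dn=\df=d$, so \eqref{eq:main} is Lemma~\ref{lem:stable}. If $|S|\ge\gamma n/k$, then $q/|S|\le\frac{k}{(k+1)\gamma}<1$. The factor in \eqref{eq:main} is increasing in $q/|S|$, which gives the second statement.
\end{proof}

We now turn to the lower bound. Its limit as $k$ grows is the bound of \citet{kellerhals2024}. We include a short proof because we also need the values for finite $n$ and $k$.

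\begin{theorem}\label{thm:lower}
Let $n,k,s$ be positive integers with $n/(k+1)<s\le n$, and let $x=\lfloor(n-s)/k\rfloor$. There is an instance in which, for every outcome $W$, some alternative $c$ and some coalition $S$ of size $s$ satisfy
\[
\SC_S(W)=s+x\qquad\text{and}\qquad\SC_S(c)=s-x>0 .
\]
\end{theorem}

\begin{proof}
Since $n-s<ks$, we have $x<s$. Take a star with $k+1$ edges of length $1$, and let the leaves be the alternatives. Place $x$ agents on each leaf and the other agents at the hub. The hub then has $n-(k+1)x\ge s-x$ agents.

Every outcome $W$ omits some leaf $c$. Let $S$ consist of the $x$ agents on $c$ and $s-x$ agents from the hub. The former are at distance $2$ from $W$ and $0$ from $c$. The latter are at distance $1$ from both.
\end{proof}

Putting the two bounds together gives our main result.

\begin{corollary}\label{cor:tight}
For every $k$ and every $\gamma\in[1,k]$,
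\[
\frac{(k-1)\gamma+k}{(k+1)\gamma-k}\ \le\ \beta_k(\gamma)\ \le\ \frac{(k+1)\gamma+k}{(k+1)\gamma-k}.
\]
For every $\gamma>1$, we have $\sup_k\beta_k(\gamma)=\frac{\gamma+1}{\gamma-1}$, and every instance has a single outcome that is in the $\big(\gamma,\frac{\gamma+1}{\gamma-1}\big)$-core for all $\gamma>1$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorems~\ref{thm:minisum} and~\ref{thm:upper}, with an outcome that does not depend on $\gamma$. For the lower bound, apply Theorem~\ref{thm:lower} with $s=\lceil\gamma n/k\rceil$ and let $n\to\infty$. Then $s/n\to\gamma/k$ and $x/n\to(k-\gamma)/k^2$, so $\frac{s+x}{s-x}$ tends to the stated value.

For $\gamma>1$, the upper bound is less than $\frac{\gamma+1}{\gamma-1}$ because $\frac{k}{k+1}<1$. Both bounds tend to $\frac{\gamma+1}{\gamma-1}$ as $k\to\infty$.
\end{proof}

\subsection{A Polynomial-Time Mechanism}

\textsc{Priced-Minisum} solves a facility location problem exactly. We next show that a stable outcome can be found without doing so. The mechanism \textsc{Two-Pass-Minisum} sorts the alternatives by threshold and scans them twice.
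\begin{itemize}
\item The \emph{first pass} goes by increasing threshold. It opens an alternative if no center lies within twice its threshold.
\item The \emph{second pass} goes by decreasing threshold. It opens an alternative if its gain exceeds its opening cost.
\end{itemize}
No center is ever closed. See Mechanism~\ref{mech:twopass}.

\begin{algorithm}[t]
\caption{\textsc{Two-Pass-Minisum}}
\label{mech:twopass}
{\bf Input:} Near and far distances, distances between alternatives, $k$\;
{\bf Output:} Outcome $W$\;
$q\gets n/(k+1)$\;
order the alternatives so that $t_{c_1}\le\dots\le t_{c_m}$\;
$W\gets\varnothing$\;
\For{$j=1,\dots,m$}{
  \lIf{$d(c_j,W)>2t_{c_j}$}{$W\gets W\cup\{c_j\}$}
}
\For{$j=m,\dots,1$}{
  \lIf{$\gain(c_j,W)>2qt_{c_j}$}{$W\gets W\cup\{c_j\}$}
}
\end{algorithm}

\begin{theorem}\label{thm:twopass}
\textsc{Two-Pass-Minisum} returns a $q$-stable set of at most $k$ alternatives, where $q=n/(k+1)$. It uses $O(mn\log n+m\log m+mk)$ arithmetic operations.
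\end{theorem}

\begin{proof}
Right after $c$ is examined in the second pass, its gain is at most $2qt_c$. Gains cannot increase as $W$ grows, so the output is $q$-stable. To bound its size, we let the agents pay for the centers. Every center will receive more than $q$, and every agent will pay at most $1$.

Let $W_1$ be the set opened in the first pass. For every $c\in A$, there is a center $a(c)\in W_1$ that was examined no later than $c$ in that pass and satisfies $d(c,a(c))\le2t_c$. If $c\in W_1$, we take $a(c)=c$. By \eqref{eq:lip}, for every agent $i$,
\begin{equation}\label{eq:range}
\dn(i,W_1)-\dn(i,c)\le2t_c .
\end{equation}
In particular, an alternative with $t_c=0$ has no gain in the second pass, and is not opened in it.

Choose $\eta>0$ so small that the radii $\tau_w=t_w+\eta$, for $w\in W_1$, have the following properties:
\begin{itemize}
\item[(i)] $d(w,w')>2\tau_w$ whenever $w'\in W_1$ was opened before $w$;
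\item[(ii)] $\eta\le t_c$ for every $c\in A$ with $t_c>0$.
\end{itemize}
Such an $\eta$ exists, since the test in the first pass is a strict inequality. The payments are as follows.
\begin{itemize}
\item To a center $w\in W_1$, agent $i$ pays $\max\{0,1-\df(i,w)/\tau_w\}$. By Lemma~\ref{lem:threshold}, $w$ receives more than $q$.
\item To a center $c$ opened in the second pass, agent $i$ pays the amount by which opening $c$ decreases $\dn(i,W)$, divided by $2t_c$. The decreases sum to the gain of $c$ at that time, so $c$ receives more than $q$.
\end{itemize}

\begin{claim}\label{claim:budget}
Every agent pays at most $1$ in total.
\end{claim}

\begin{proof}
Fix an agent $i$. She makes a positive payment to at most one center of $W_1$. Indeed, suppose that she pays both $w'$ and $w$, opened in this order. Then $\tau_{w'}\le\tau_w$, and \eqref{eq:sep} gives $d(w,w')<\tau_w+\tau_{w'}\le2\tau_w$, contrary to (i). So the claim holds if she pays nothing in the second pass.

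Otherwise, let $c$ be the last center of the second pass to which she makes a positive payment, and let
\[
\Delta=\dn(i,W_1)-\dn(i,c).
\]
The decreases in her near distance during the second pass sum to $\Delta$. The centers opened earlier in that pass have thresholds at least $t_c$. Hence she pays at most $\Delta/(2t_c)$ in the second pass. By \eqref{eq:range}, this is at most $1$, so the claim also holds if she pays nothing in the first pass.

It remains to consider an agent who also pays $1-x$ to some $w\in W_1$, where $x=\df(i,w)/\tau_w\in[0,1)$. We have to show that $\Delta\le2xt_c$. Note that
\begin{equation}\label{eq:close}
\dn(i,c)+\Delta=\dn(i,W_1)\le\df(i,w)=x\tau_w ,
\end{equation}
and in particular $\Delta\le x\tau_w$.

\medskip\noindent
\textbf{Case 1: $t_c\ge t_w$.} By (ii), $\tau_w\le t_c+\eta\le2t_c$. Therefore $\Delta\le x\tau_w\le2xt_c$.

\medskip\noindent
\textbf{Case 2: $t_c<t_w$.} The first pass examined $c$ before $w$, so $a(c)$ was opened before $w$. Using (i), \eqref{eq:sep} and \eqref{eq:close}, we obtain
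\[
2\tau_w<d(w,a(c))\le d(w,c)+2t_c\le\df(i,w)+\dn(i,c)+2t_c\le2x\tau_w-\Delta+2t_c .
\]
Rearranging and multiplying by $x$ gives
\[
2xt_c\ \ge\ 2x\tau_w(1-x)+x\Delta\ \ge\ \Delta(1-x)+x\Delta\ =\ \Delta .\qedhere
\]
\end{proof}

By Claim~\ref{claim:budget}, $q\,|W|<n$, that is, $|W|<k+1$.

Finally, computing and sorting the thresholds takes $O(mn\log n+m\log m)$ operations. The first pass takes $O(mk)$. The second takes $O(mn)$ if the values $\dn(i,W)$ are maintained.
\end{proof}

Together with Theorem~\ref{thm:upper}, this shows that the optimal tradeoff is achievable efficiently.

\begin{corollary}\label{cor:poly}
When the distances are known, \textsc{Two-Pass-Minisum} computes in polynomial time an outcome that is in the $\big(\gamma,\frac{\gamma+1}{\gamma-1}\big)$-core for every $\gamma>1$, and in the $(1,2k+1)$-core.
\end{corollary}

\subsection{Refined Results for Coalitions of Size $n/k$}

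For $\gamma=1$, Corollary~\ref{cor:tight} gives $2k-1\le\beta_k(1)\le2k+1$. One can also ask for the worst case over $k$ as a function of $n$. \citet{li2021} proved a lower bound of $\Omega(\sqrt n)$, whereas their upper bound for general metrics is linear in $n$ when $k$ is small. The integer quota of \textsc{Priced-Minisum} gives the answer, including its leading constant.

\begin{theorem}\label{thm:sqrt}
For every $k$, the outcome of \textsc{Priced-Minisum} with known distances is in the $(1,\sqrt{4n+1})$-core. If $n=k^2$, there is an instance whose $(1,\beta)$-core is empty for every $\beta<2\sqrt n-1$.
\end{theorem}

\begin{proof}
Let $q=\lfloor n/(k+1)\rfloor$. A coalition of size at least $n/k$ has at least $q+1$ members, so the factor in \eqref{eq:main} is at most $2q+1$. By Theorem~\ref{thm:upper}, it is also at most $2k+1$. Let $\mu=\min\{k,q\}$. Then $\mu(\mu+1)\le q(k+1)\le n$, and so $(2\mu+1)^2\le4n+1$.

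For the lower bound, apply Theorem~\ref{thm:lower} with $n=k^2$ and $s=k$. Then $x=k-1$, and $\frac{s+x}{s-x}=2k-1$.
\end{proof}

\section{Threshold Approvals}\label{sec:tas}

We now assume that the locations of the agents are hidden, and consider mechanisms in $\dis\cap\tas$. With $R_i=A_i$, the near and far distances can be computed from the input, so both of our mechanisms belong to this class. The first term of the following bound is the single-winner distortion of \textsc{Minisum-TAS-Distance}, and we derive it by the argument of \citet{anshelevich2024}. The second term pays for serving all coalitions at once.

\begin{theorem}\label{thm:tas-upper}
With $\alpha$-threshold approval sets, the outcome of \textsc{Two-Pass-Minisum} is in the $(\gamma,\beta)$-core for every $\gamma>1$, where
\[
\beta=\max\Big\{\alpha,\,2+\frac1\alpha\Big\}+\frac{2(\alpha+1)}{\gamma-1}.
\]
\end{theorem}

\begin{proof}
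Fix $c\in A$ and a coalition $S$ with $|S|\ge\gamma n/k$. Then $|S|>\gamma q$. Every point of $A_i$ is within distance $\alpha\, d(i,o_i)\le\alpha\, d(i,c)$ of agent $i$, so
\[
d(i,W)\le\alpha\, d(i,o_i)+\dn(i,W)\qquad\text{and}\qquad\df(i,c)\le(\alpha+1)\,d(i,c).
\]
By Theorem~\ref{thm:twopass} and Lemma~\ref{lem:stable},
\[
\SC_S(W)\le\sum_{i\in S}\big(\alpha\, d(i,o_i)+\dn(i,c)\big)+\frac{2(\alpha+1)}{\gamma-1}\cdot\SC_S(c).
\]
We bound the term of agent $i$ in the sum according to whether she approves $c$.
\begin{itemize}
\item If $c\in A_i$, then $\dn(i,c)=0$, and the term is at most $\alpha\, d(i,c)$.
\item If $c\notin A_i$, then $d(i,o_i)<d(i,c)/\alpha$. Moreover, $\dn(i,c)\le d(o_i,c)\le d(i,o_i)+d(i,c)$. The term is thus at most $(2+1/\alpha)\,d(i,c)$.
\end{itemize}
Summing over $S$ completes the proof.
\end{proof}

The two expressions in the maximum are equal at $\alpha=1+\sqrt2$.

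\begin{corollary}
There is a polynomial-time mechanism in $\dis\cap\tas$ whose outcome is in the $\big(\gamma,\,1+\sqrt2+\frac{4+2\sqrt2}{\gamma-1}\big)$-core for every $\gamma>1$.
\end{corollary}

With known distances, the optimal factor tends to $1$ as $\gamma$ grows. With approval sets alone it does not, and the first term of Theorem~\ref{thm:tas-upper} is unavoidable. The second instance below extends a single-winner construction of \citet{anshelevich2024} from two symmetric branches to $k+1$.

\begin{theorem}\label{thm:tas-lower}
Let $1\le\gamma<k$ and $\alpha\ge1$. If a deterministic mechanism in $\dis\cap\tas$ with parameter $\alpha$ always returns an outcome in the $(\gamma,\beta)$-core, then $\beta\ge\max\{\alpha,2+1/\alpha\}\ge1+\sqrt2$.
\end{theorem}

\begin{proof}
We give one input for each of the two expressions.

\medskip\noindent
\textbf{First input.} There are $k+1$ alternatives at pairwise distance $\alpha+1$, and every agent approves all of them. The mechanism omits some alternative $c$. Place all agents at one point, at distance $1$ from $c$ and $\alpha$ from every other alternative. This is a metric, since $\alpha+1\le2\alpha$, and it agrees with the input. The coalition $N$ shows that $\beta\ge\alpha$.

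\medskip\noindent
\textbf{Second input.} Fix $\alpha'>\alpha$, and take $n$ so large that $n-k\ge\gamma n/k$. The alternatives are $y_j$ and $x_{i,j}$, for $i\in N$ and $j\in\{1,\dots,k+1\}$. Their distances are the shortest-path distances in the graph with the following edges:
\begin{itemize}
\item an edge of length $\alpha-1$ between $x_{i,j}$ and $x_{i,j'}$, for every $i$ and all $j\ne j'$;
\item an edge of length $\alpha'+1$ between $x_{i,j}$ and $y_j$, for all $i$ and $j$.
\end{itemize}
Agent $i$ reports $A_i=\{x_{i,1},\dots,x_{i,k+1}\}$. The outcome $W$ omits some $y_j$. Place each agent $i$ on the edge between $x_{i,j}$ and $y_j$, at distance $1$ from $x_{i,j}$. This does not change the distances between alternatives.

Agent $i$ is at distance $1$ from $x_{i,j}$, at distance $\alpha$ from the rest of $A_i$, and at distance $\alpha'$ from $y_j$. A path from her to any other alternative first reaches $y_j$ or some $x_{i,j'}$ with $j'\neq j$, and afterwards traverses an edge of length $\alpha'+1$. All other alternatives are therefore at distance at least $\alpha+\alpha'+1$, and the placement agrees with the input.

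Let $S$ be the set of agents with $A_i\cap W=\varnothing$. The sets $A_i$ are disjoint, so $|S|\ge n-k\ge\gamma n/k$. We have $\SC_S(W)\ge(\alpha+\alpha'+1)|S|$ and $\SC_S(y_j)=\alpha'|S|$. Letting $\alpha'$ decrease to $\alpha$ gives $\beta\ge2+1/\alpha$.

\medskip
Finally, if $\alpha<1+\sqrt2$, then $2+1/\alpha>1+\sqrt2$.
\end{proof}

\section{Future Directions}

We have determined the optimal tradeoff for the transferable core in general metric spaces, but some finer questions remain. For a fixed $k$, the two bounds of Corollary~\ref{cor:tight} differ by a lower-order term; for instance, we do not know where $\beta_k(1)$ lies in $[2k-1,2k+1]$. Our lower bound relies on a hub that is not an alternative, so a smaller factor may be possible when every agent location is an allowed center. For mechanisms in $\dis\cap\tas$, the correct coefficient of the $O(1/\gamma)$ term is open, as is the effect of adding the rankings of the agents.

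Our opening costs are tailored to coalitions that add up their distances. They do not improve the factor $1+\sqrt2$ for coalitions of size $n/k$ in which every member must gain. It would be interesting to know whether a nonlinear version of the minisum objective can narrow that gap.

\end{document}
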